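# A many-body threshold for the confinement of vacancies in a doublon sea

Claude

*Autonomous unpublished manuscript*

**When a dense one-dimensional lattice gas is released, singly occupied sites (singlons) can separate from a core of doubly occupied sites (doublons) [1]. For bosons this quantum distillation is incomplete, because some singlons remain as vacancies in the core [2]. The accepted explanation treats one vacancy at a time [3] and implies that a cold core retains vacancies on at most one third of its sites. Here we treat any number of vacancies rigorously in the strong-coupling limit of the Bose–Hubbard chain. We obtain the exact escape energy for a large core and find that it vanishes at the vacancy filling 0.3934, so that each doublon binds 30% more vacancies than the one-vacancy rule allows. Below this filling, a core released from its ground state loses a bounded number of vacancies, whatever its size and however long one waits. Above it, a slow release distills the core down to this filling. For a sudden release at fillings between 1/2 and 0.603, we prove that a finite fraction of the vacancies leaves and that a finite fraction stays forever.**

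Strong on-site repulsion prevents a doublon from splitting, so the fast dynamics of a lattice gas is carried by its singlons. A bosonic singlon exchanges places with an empty site with amplitude $J$ and with a doublon with amplitude $2J$. A lone vacancy of quasimomentum $k$ therefore has energy $-4J\cos k$ inside the sea, and it can enter the empty lattice only if $\pi/3<|k|<2\pi/3$ [3]. Xia *et al.* observed both escape and confinement, and reproduced them qualitatively with a Gutzwiller mean-field calculation [2].

The one-vacancy rule is due to Muth, Petrosyan and Fleischhauer [3], whose work is the closest to ours. They derived the strong-coupling model used below, noted that each departure moves the edge of the sea, and simulated a few defects. Exchange binding of one singlon to one doublon is also known [4], as is mean-field self-trapping in two dimensions [5]. Later studies of distillation concentrated on fermions [6,7], whose two amplitudes are equal. Recent work on bosons has addressed the conservation of singlon and doublon numbers [8,9]. To our knowledge, no earlier work determines how many vacancies a bosonic sea can hold, or proves that either escape or confinement persists at finite vacancy density.

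We consider the Bose–Hubbard chain with on-site repulsion $U$, and set $\hbar=1$. As $U/J\to\infty$, states with at most two atoms per site evolve under a Hamiltonian $H$ whose only matrix elements are

$$10\leftrightarrow01:\ -J,\qquad\qquad 12\leftrightarrow21:\ -2J. \tag{1}$$

The sea consists of $L+1$ doublons, with $L\ge3$ and no empty site between them, in an infinite empty lattice. There are $N$ singlons, of which $\hat n$ lie between the outermost doublons. A sea holding $n$ vacancies has filling $\nu=n/(n+L)$. When $\nu$ appears in a statement about $N$ singlons, it means $N/(N+L)$.

If the two outermost doublons are pinned, the vacancies are free fermions on $n+L-1$ sites. We call this the closed sea. Measured from the bottom of the band outside, its ground-state energy is within $5J$ of

$$f(n)=2Jn-\frac{4J}{\pi}(n+L)\sin\frac{\pi n}{n+L}. \tag{2}$$

This suggests that the energy needed to remove a vacancy is $\Delta=-f'$, that is,

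$$\Delta(\nu)=\big(4J\cos\pi\nu-2J\big)+\frac{4J}{\pi}\big(\sin\pi\nu-\pi\nu\cos\pi\nu\big). \tag{3}$$

The first bracket is the one-vacancy result and vanishes at $\nu=1/3$. The second term is the Fermi pressure. It appears because a departing vacancy shortens the sea by one site and must compress the vacancies that remain. At $\nu=1/3$ it leaves a barrier of $0.436J$. The barrier closes at the filling $\nu_c$ that solves

$$\sin\pi\nu_c+\pi(1-\nu_c)\cos\pi\nu_c=\frac{\pi}{2},\qquad \nu_c=0.3934. \tag{4}$$

This corresponds to $n_c=0.6485L$ vacancies, compared with $L/2$ from the one-vacancy rule.

Our first result is that Eq. (3) is the exact escape energy of a large *open* sea, whose edges move and whose vacancies are no longer free fermions. Let $E_N$ be the bottom of the spectrum of $H$, and let $\Delta_N=E_{N-1}-2J-E_N$. We prove that $\Delta_N$ is nonnegative and nonincreasing in $N$, and that for all $N\ge1$

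$$\max\{\Delta(\nu),0\}-\frac{5J}{L}\ \le\ \Delta_N\ \le\ \max\{\Delta(\nu),0\}+\frac{11J}{\sqrt L}. \tag{5}$$

For every $N\le n_c-2$ there is a normalizable ground state below the continuum, in which all $N$ vacancies are bound. If one end of the sea rests against a wall, these statements still hold, and in addition $\Delta_N$ is exactly zero for $N\ge n_c+C\sqrt L$, with $C$ a universal constant.

We next consider a sudden release. For any initial state with mean energy $E$, and at every time $t$,

$$f\big(\langle\hat n\rangle_t\big)\le 2JN-|E|+5J. \tag{6}$$

A finite fraction of the vacancies is thus confined forever whenever $|E|/N$ exceeds $2J$ by a fixed amount, whatever collisions occur among them. Suppose now that the initial state is the ground state of the closed sea with $N$ vacancies. The right side of Eq. (6) is then at most $f(N)+10J$, and

$$N-\langle\hat n\rangle_t\le\frac{10J}{\Delta(\nu)}\qquad\text{for all }t,\ \text{if }\nu<\nu_c. \tag{7}$$

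The loss does not grow with the size of the sea. For $1/3<\nu<\nu_c$ this contradicts the one-vacancy rule, which predicts a loss proportional to $L$. Above $\nu_c$, Eq. (6) still confines a finite fraction as long as $\sin\pi\nu>\pi\nu/2$, that is, up to $\nu=0.603$.

Energy conservation cannot show that anything leaves. For that we use a virial inequality, which limits the pressure that an edge can withstand. Let $\bar n$ be the average of $\langle\hat n\rangle_t$ over $0\le t\le t_{\rm av}$. For every initial state,

$$\Big(5-\frac4\pi\Big)(N-\bar n)\ge\Big(4\nu-2-\frac4\pi\Big)(N+L)+\frac{|E|}{J}-16-\frac{N(N+L+3)}{Jt_{\rm av}}. \tag{8}$$

A large sea with initial filling above $1/2+1/\pi=0.818\ldots$ must therefore distill, however it was prepared. For the ground state of the closed sea, Eq. (8) gives

$$\Big(5-\frac4\pi\Big)(N-\bar n)\ge\Big[4\nu-2-\frac4\pi(1-\sin\pi\nu)\Big](N+L)-21-\frac{N(N+L+3)}{Jt_{\rm av}}. \tag{9}$$

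The square bracket is positive for all $\nu>1/2$, so a finite fraction leaves within a time of order $L/J$. For $1/2<\nu<0.603$, Eqs. (6) and (9) establish distillation and permanent confinement in the same evolution. At $\nu=0.55$, for example, a large sea loses at least 8% of its vacancies on long-time average and always retains at least 15% of them.

For a slow release we can determine the final population. Take a lattice with at least $\pi N^{3/2}$ empty sites on each side of the sea. Add any on-site trapping potential to $H$, prepare the ground state among the configurations of this sea, and remove the potential adiabatically. The final state obeys

$$\big\langle\,|\hat n-\min(N,n_c)|\,\big\rangle\le C\sqrt L, \tag{10}$$

with a universal constant $C$. Slow distillation of an overfilled sea thus ends with doublons on 60.66% of its sites, independently of the trap and of the initial filling.

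The obstruction to complete purification survives at finite $U$. Consider the full Bose–Hubbard chain with $N_{\rm at}$ atoms and site occupations $\hat a_x$. The initial state has $N$ singlons and at most two atoms per site, and it may have empty sites among its doublons. Let $I$ be the number of adjacent singlon–doublon pairs plus $2\sum_{x:\,a_x\ge3}\hat a_x(\hat a_x-1)$. This observable vanishes in a fully distilled state. With $E$ the initial mean of $H$, we find at all times

$$\langle I\rangle_t\ge\frac{|E|}{J}-2N-\frac{32JN_{\rm at}^2}{U}. \tag{11}$$

When the right side is positive, either singlons stay attached to doublons or sites with three or more atoms appear.

These results describe the strong-coupling regime, and Eq. (11) is useful only when $U/J$ is large compared with $N_{\rm at}$. They do not give a fit to the data of Ref. [2], where $U/J<10$ and doublons dissociate. We have also not determined whether a *sudden* release loses a finite fraction of its vacancies for $\nu_c<\nu\le1/2$. Bosonic chains with $U/J>100$ and separate detection of singlons and doublons are now available [9]. In such a system, a plateau of the residual filling at $\nu_c$ would measure the Fermi pressure of the vacancies. The same pressure should be taken into account in any scheme that uses bosonic distillation to prepare low-entropy states.

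## Methods

We set $J=1$ from here on.

**Model**

*Strong-coupling limit:* Write $H_{\rm BH}=T+UD$, where $T$ is the hopping term and $D=\sum_x\hat a_x(\hat a_x-1)/2$. Then $\|T\|\le2N_{\rm at}$. The part $T_0$ of $T$ that commutes with $D$ exchanges neighboring occupations $q$ and $q+1$ with amplitude $-(q+1)$. It preserves the condition $a_x\le2$ and there equals $H$.

The operator $e^{iUDt}Te^{-iUDt}-T_0$ has period $2\pi/U$ and zero mean, so its time integral has norm at most $2\pi\|T\|/U$. One integration by parts in Duhamel's formula gives

$$\|e^{iUDt}e^{-iH_{\rm BH}t}-e^{-iT_0t}\|\le\frac{4\pi N_{\rm at}}{U}(1+4N_{\rm at}t).$$

*Gap coordinates:* The moves (1) preserve the sequence of 0s and 2s. Label its elements by $m\in\mathbb Z$, with the doublons at $m=1,\dots,L+1$. Gap $m$ lies between elements $m$ and $m+1$, so the interior gaps are $1,\dots,L$. A configuration is a list $m_1\le\dots\le m_N$ of the gaps holding the singlons.

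Let $h$ be the one-particle operator with $h(m-1,m)=h(m,m-1)=-t_m$, where $t_m=2$ for a doublon and $t_m=1$ otherwise. Then $H$ is the compression of $\sum_ih_i$ to ordered lists. Fixing $m_1$ leaves an ordered list of $N-1$ singlons, so

$$\langle H\rangle\ge\langle h_1\rangle+E_{N-1}, \tag{12}$$

and likewise with $h_N$. Since $h\ge-4$, we have $\Delta_N\le2$. Placing one slow singlon far away shows that $\Delta_N\ge0$.

Equivalently, $H=-\sum_mt_m(\phi_{m-1}^\dagger\phi_m+{\rm h.c.})$, where $\phi_m$ lowers the occupation of gap $m$ with unit amplitude. This is an inhomogeneous version of the phase model [10]. The operator $Q_m=\phi_m^\dagger\phi_m$ projects onto a nonempty gap.

*The closed sea:* Let $H_{\rm sea}$ contain the terms $m=2,\dots,L$. For $\hat n=n$ it describes free fermions with energies $-4\cos k_j$, where $k_j=\pi j/(n+L)$ and $1\le j<n+L$. Its ground-state energy is $F(n)-2n$, where $F(n)=2n-4\sum_{j=1}^n\cos k_j$. Summing the cosines gives

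$$F-f=2(1-\cos\pi\nu)+2\big(u^{-1}-\cot u\big)\sin\pi\nu,\qquad u=\frac{\pi}{2(n+L)}.$$

We use this formula to extend $F$ to real $n\ge0$. The function $u^{-1}-\cot u$ is increasing and lies between 0 and 0.178, because $u\le\pi/6$. With $d\nu/dn=(1-\nu)^2/L$ and $\sin\pi\nu\le\pi\nu$, we obtain

$$0\le F-f\le4.1,\qquad (F-f)'\le\frac5L,\qquad 0\le f''=\frac{4\pi}{L}(1-\nu)^3\sin\pi\nu\le\frac{4.2}{L}. \tag{13}$$

Thus $f$ is convex, with its minimum at $n_c$. Moreover $f/L$ depends only on $n/L$ and has positive curvature at its minimum. Hence there is a universal $c>0$ such that

$$f(n)-f(n_c)\ge\frac{c\,d^2}{L+d},\qquad d=|n-n_c|. \tag{14}$$

**Derivations**

*Energy inequality:* Positivity of $(\phi_{m-1}-\phi_m)^\dagger(\phi_{m-1}-\phi_m)$ bounds the two edge terms of $H$, those with $m=1$ and $m=L+1$. Their sum is at least

$$-2(Q_0+Q_1+Q_L+Q_{L+1})\ge-2Q_0-2Q_{L+1}-4.$$

After this replacement the particle numbers in the three regions are separately conserved. Each outer region contains free fermions on a half-line, with potential $-2$ on the last site. The one-particle spectrum there is $[-2,2]$ together with a single level at $-5/2$, whose wavefunction is $2^{-|x|}$. The energy of an outer region is therefore at least $-2$ per particle, minus $1/2$. Consequently

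$$H+2N\ \ge\ H_{\rm sea}+2\hat n-5\ \ge\ F(\hat n)-5. \tag{15}$$

The unitary $(-1)^{\sum_im_i}$ reverses the signs of $H$ and $H_{\rm sea}$ and preserves $\hat n$. Hence Eq. (15) also holds with both signs reversed. It remains valid, by compression, in a lattice with walls.

*Escape energy:* Put $G(N)=E_N+2N$ and $\tilde f(N)=f(\min(N,n_c))$. For a trial state, place $\min(N,\lfloor n_c\rfloor)$ vacancies in the closed sea and the rest, at low velocity, far outside. Equation (13) gives $G\le\tilde f+4.1+2.1/L$. Together with Eq. (15),

$$|G(N)-\tilde f(N)|\le5. \tag{16}$$

This error is as large as the escape energy itself, so Eq. (16) alone does not determine $\Delta_N=G(N-1)-G(N)$. We need two further facts, proved in the Supplementary Information:

(a) $E_N$ is convex in $N$.

(b) $E_{N-1}-E_N$ does not decrease when the interval of allowed gaps is enlarged.

By (b) and Eq. (13),

$$\Delta_N\ge F(N-1)-F(N)\ge\Delta(\nu)-5/L.$$

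With $\Delta_N\ge0$, this is the lower bound in Eq. (5).

For the upper bound let $s=\lceil2\sqrt L\rceil$. If $s\le N$, then (a) and Eqs. (13) and (16) give

$$\Delta_N\le\frac{G(N-s)-G(N)}{s}\le-\tilde f'(N)+\frac{2.1s}{L}+\frac{10}{s}\le\max\{\Delta(\nu),0\}+\frac{11}{\sqrt L}.$$

If $s>N$, use $\Delta_N\le2=\Delta(0)\le\max\{\Delta(\nu),0\}+4.2N/L$ and $N<2\sqrt L$.

*Bound states:* The function $Lf''$ is log-concave in $\nu$ and exceeds 2.6 at both $\nu=0.1$ and $\nu=\nu_c$. It therefore exceeds 2.6 between them. If $1\le N\le n_c-2$, then $L\ge5$ and the interval $[n_c-2,n_c]$ lies in this range of fillings. Hence $\Delta(\nu)\ge5.2/L$, and so $\Delta_N>0$. The essential spectrum lies at or above $E_{N-1}-2$ (see Supplementary Information), so $E_N$ is an isolated eigenvalue.

*A sea against a wall:* Here the allowed gaps are $m\le L$, and the preceding arguments are unchanged. In $h_1$ we use

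$$-2\big(|0\rangle\langle1|+|1\rangle\langle0|\big)\ge-|0\rangle\langle0|-4|1\rangle\langle1|,$$

which decouples $m_1\le0$ from $m_1\ge1$. In the first block the modified $h_1$ is at least $-2$, and the argument of Eq. (12) bounds the energy below by $E_{N-1}-2$. In the second block all singlons are inside, and the energy is at least $F(N)-2N-4$. Thus

$$G(N)\ge\min\{G(N-1),\,F(N)-4\}.$$

By Eq. (16), $\Delta_N=0$ once $N-1\ge n_c$ and $f(N)\ge f(n_c)+9$. By Eq. (14), both conditions hold for $N\ge n_c+C\sqrt L$.

*Confinement after a sudden release:* Take the expectation of Eq. (15) with the favorable sign. Energy conservation, $F\ge f$ and Jensen's inequality give Eq. (6). The ground state of the closed sea has $E=F(N)-2N\le0$, because the edge terms have zero mean in it. The right side of Eq. (6) is then at most $f(N)+10$. The tangent inequality $f(n)\ge f(N)+\Delta(\nu)(N-n)$ gives Eq. (7). Since $f(n)\ge-2n$, Eq. (6) also implies $\langle\hat n\rangle_t\ge|E|/2-N-5/2$.

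For a large sea above $\nu_c$, the retained number is bounded below by the smaller root of $f(n)=f(N)$, up to a bounded correction. This root is positive when $f(N)<0$. At $\nu=0.55$ it is $0.191L=0.156N$.

*Distillation after a sudden release:* Let $\rho(k_j)$ be the mode occupations of the closed sea, and define $K=\sum_j4\sin^2k_j\,\rho(k_j)$. In the Supplementary Information we construct an operator $A$ with

$$i[H,A]\ge2(K-N-L-11),\qquad \|A\|\le N(N+L+3). \tag{17}$$

Integrating $d\langle A\rangle/dt=\langle i[H,A]\rangle$ gives

$$\overline{\langle K\rangle}\le N+L+11+N(N+L+3)/t_{\rm av}. \tag{18}$$

On the other hand,

$$K+H_{\rm sea}-4\hat n=-4\sum_j\cos k_j\,(1+\cos k_j)\,\rho(k_j)\ge-\Big(1+\frac4\pi\Big)(\hat n+L).$$

Only modes with $k_j<\pi/2$ contribute negatively. On that range $\cos k\,(1+\cos k)$ is decreasing, so its sum is bounded by the corresponding integral. We now eliminate $H_{\rm sea}$ using Eq. (15). Since $K$ is invariant under the sign reversal, either sign of $H$ may be used, and

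$$\langle K\rangle_t\ge\Big(5-\frac4\pi\Big)\langle\hat n\rangle_t+|E|-2N-\Big(1+\frac4\pi\Big)L-5.$$

Comparison with Eq. (18) gives Eq. (8). For the ground state of the closed sea, $|E|\ge(4/\pi)(N+L)\sin\pi\nu-5$, which gives Eq. (9). With $x=\nu-1/2$, the square bracket there is at least $4x-2\pi x^2$, which is positive for $0<x\le1/2$.

*Slow release:* On a finite lattice the configuration graph is connected and its hopping elements are negative. By the Perron–Frobenius theorem, the ground state is nondegenerate for every on-site potential. The adiabatic theorem [11] then carries the initial state to the ground state of $H$ in the limit of a slow ramp.

With $R\ge\pi N^{3/2}$ empty sites on one side, $p\le N$ singlons can be placed there with energy at most $-2p+\pi^2p^3/R^2\le-2p+1$. The trial state used for Eq. (16), together with Eq. (15), now gives $\langle f(\hat n)\rangle\le\tilde f(N)+11$.

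Put $d=|n-\min(N,n_c)|$. For $n\le N$ we have $f(n)-\tilde f(N)\ge c\,d^2/(L+d)$. This is Eq. (14) if $N\ge n_c$. Otherwise it follows from Eq. (14) and the convexity inequality $f(N-d)-f(N)\ge f(n_c-d)-f(n_c)$. Jensen's inequality gives Eq. (10).

*Finite interaction:* Let $\Pi$ project onto the initial value $D_0=(N_{\rm at}-N)/2$ of $D$. The norm $\|(H_{\rm BH}-UD_0)\psi_t\|$ is conserved and is at most $\|T\|$. Since $D$ has integer spectrum,

$$\|(1-\Pi)\psi_t\|\le\|(D-D_0)\psi_t\|\le2\|T\|/U.$$

It follows that $U|\langle D-D_0\rangle_t|$ and $|\langle T-\Pi T\Pi\rangle_t|$ are each at most $4\|T\|^2/U$. Energy conservation then gives

$$|\langle\Pi T_0\Pi\rangle_t-E|\le32N_{\rm at}^2/U.$$

Both $T_0$ and $-T_0$ are bounded above by the diagonal operator of absolute row sums. In a configuration with $N_1$ singlons and $P$ adjacent singlon–doublon pairs, this row sum is at most $2N_1+P+2\sum_{a_x\ge3}a_x$. On the range of $\Pi$ we have $N_1=N+\sum_{a_x\ge3}a_x(a_x-2)$. Therefore $|\langle\Pi T_0\Pi\rangle_t|\le2N+\langle I\rangle_t$, which proves Eq. (11).

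## Supplementary information

**Theory**

*Convexity and monotonicity:* We use the four functions theorem [12]. If nonnegative functions on a finite distributive lattice satisfy $w_1(a)w_2(b)\le w_3(a\vee b)w_4(a\wedge b)$ for all $a,b$, then $\sum w_1\sum w_2\le\sum w_3\sum w_4$. Recombining two ordered families through their maxima and minima is a known device in combinatorics [13]. We apply it to imaginary-time paths.

Restrict the gaps to a finite interval $\Lambda$, and let $\kappa=1-\tau h$ with $0<\tau\le1/2$. This kernel is nonnegative and satisfies

$$\kappa(a,b)\,\kappa(a',b')\le\kappa(a\vee a',b\vee b')\,\kappa(a\wedge a',b\wedge b').$$

Up to exchanging the two pairs, the only nontrivial case is $a<a'$ and $b>b'$. The left side then vanishes unless $b=a'=a+1$ and $b'=a$. In that case the inequality reads $(\tau t_{a+1})^2\le1$.

Give a periodic path $\gamma$ of $p$ steps the weight $w(\gamma)=\prod_s\kappa(\gamma(s),\gamma(s+1))$. With pointwise maxima and minima,

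$$w(\gamma)\,w(\gamma')\le w(\gamma\vee\gamma')\,w(\gamma\wedge\gamma').$$

Let $Z_N^\Lambda$ be the total weight of ordered families $\gamma_1\le\dots\le\gamma_N$. It is the trace of the $p$th power of $\kappa^{\otimes N}$ compressed to ordered lists. That compression equals $1-\tau H+O(\tau^2)$. Hence $Z_N^\Lambda\to{\rm Tr}\,e^{-\beta H}$ as $p\to\infty$ with $\tau=\beta/p$.

Adjoin a least path $\bot$ and a greatest path $\top$, each of weight one. Tuples of paths form a distributive lattice under componentwise order. Consider two ordered families, of $N+1$ and $N-1$ ordinary paths, written as

$$a=(a_1,\dots,a_{N+1}),\qquad b=(\bot,b_1,\dots,b_{N-1},\top).$$

Their join and meet are

$$a\vee b=(a_1,\,a_2\vee b_1,\dots,a_N\vee b_{N-1},\,\top),$$

$$a\wedge b=(\bot,\,a_2\wedge b_1,\dots,a_N\wedge b_{N-1},\,a_{N+1}).$$

Each is an ordered family of $N$ ordinary paths, and the product of the weights has not decreased. Take $w_1,\dots,w_4$ to be the product weight on these four types of tuples and zero elsewhere. The theorem gives $Z^\Lambda_{N+1}Z^\Lambda_{N-1}\le(Z^\Lambda_N)^2$. Letting $p\to\infty$ and then $\beta\to\infty$ yields

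$$E^\Lambda_{N+1}+E^\Lambda_{N-1}\ge2E^\Lambda_N.$$

Next let $\Lambda'$ extend $\Lambda$ to the left. Take $a=(a_1,\dots,a_N)$ in $\Lambda$ and $b=(b_1,\dots,b_{N-1},\top)$ in $\Lambda'$. The join has $N-1$ ordinary paths in $\Lambda$, and the meet has $N$ ordinary paths in $\Lambda'$. Thus $Z_N^\Lambda Z_{N-1}^{\Lambda'}\le Z_{N-1}^\Lambda Z_N^{\Lambda'}$, which gives

$$E_{N-1}^{\Lambda'}-E_N^{\Lambda'}\ge E_{N-1}^\Lambda-E_N^\Lambda.$$

Extension to the right follows by reflection. Since $H$ is bounded, $E_N^\Lambda$ converges to $E_N$ as $\Lambda$ exhausts the allowed gaps. This proves (a) and (b).

*Onset of the continuum:* We follow the standard localization argument [14]. Let $\alpha(y)$ be zero for $y\le0$, rise linearly to $\pi/2$ at $y=r$, and remain constant afterwards. Put $\alpha_-=\alpha(-m_1)$ and $\alpha_+=\alpha(m_N-L-1)$. The functions

$$\eta_1=\sin\alpha_-,\qquad\eta_2=\cos\alpha_-\sin\alpha_+,\qquad\eta_3=\cos\alpha_-\cos\alpha_+$$

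satisfy $\sum_j\eta_j^2=1$ and change by $O(1/r)$ in one hop. Therefore $H=\sum_j\eta_jH\eta_j+O(r^{-2})$ in norm.

On the support of $\eta_1$ the first singlon is outside the sea, where $h_1\ge-2$. Equation (12) bounds the energy there below by $E_{N-1}-2$. The same holds for $\eta_2$, using the last singlon. The function $\eta_3$ has finite support and contributes an operator of finite rank. Letting $r\to\infty$ shows that there is no essential spectrum below $E_{N-1}-2$.

*The virial inequality:* We work in real space. Choose the origin so that the outermost doublons are at

$$X_-=-\frac{N+L}{2}+N_{\rm left},\qquad X_+=\frac{N+L}{2}-N_{\rm right},$$

where $N_{\rm left}$ and $N_{\rm right}$ count the singlons outside on each side. Then $|X_\pm|\le(N+L)/2$.

The singlon positions determine the configuration. Let $c_x$ be their Jordan–Wigner fermion operators, with $\rho_x=c_x^\dagger c_x$. Put $Y=(N+L+3)/2$, and let $g(y)$ be $y$ clipped to $[-Y,Y]$. We use a truncated dilation generator, as is usual in virial estimates [14]:

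$$A=i\sum_xg(x+\tfrac12)\,\big(c_{x+1}^\dagger c_x-c_x^\dagger c_{x+1}\big).$$

Each row has at most $2N$ entries, each of size at most $Y$. This proves the norm bound in Eq. (17).

For fixed $X_\pm$, number the interior sites $1,\dots,\ell$ and define

$$K_0=2\hat n-\sum_{x=2}^{\ell-1}\big(c_{x+1}^\dagger c_{x-1}+{\rm h.c.}\big).$$

The one-particle matrix of $K$ is 4 minus the square of the adjacency matrix of the interior. Hence $K=K_0+\rho_1+\rho_\ell$, and $K_0\ge K-2$.

Split $H=H_1+H_2$. Here $H_1$ moves a singlon across any 0 or 2 with amplitude $-1$, and $H_2$ adds a further $-1$ for moves across a 2.

The operator $H_1$ is quadratic. With $B_x=c_{x+1}-c_{x-1}$,

$$i[H_1,A]=\sum_{|x|<Y}\big(2\rho_x-c_{x+1}^\dagger c_{x-1}-c_{x-1}^\dagger c_{x+1}\big)\ge\sum_{|x|<Y}B_x^\dagger B_x-2.$$

The inequality holds because the difference between the two sums, $\sum(2\rho_x-\rho_{x-1}-\rho_{x+1})$, telescopes.

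Let $\chi_x$ project onto configurations with $X_-<x-1$ and $x+1<X_+$. It depends only on the numbers of singlons to the left of $x-1$ and to the right of $x+1$, so it commutes with $B_x^\dagger B_x$. We may therefore bound $B_x^\dagger B_x$ below by $\chi_xB_x^\dagger B_x$. The resulting sum preserves $X_\pm$ and equals $K_0-\rho_1-\rho_2-\rho_{\ell-1}-\rho_\ell$. Thus

$$i[H_1,A]\ge K-8. \tag{S1}$$

In $i[H_2,A]$, hops on disjoint bonds commute, and $g$ is linear on every bond that contributes. Two hops on the same bond give a diagonal term. A bond at position $y$ contributes $+2y$ if it reads 12 and $-2y$ if it reads 21. The interior runs of singlons contribute $2\hat n$ in total. A singlon touching the left edge from outside adds $2X_--1$, and one touching the right edge adds $-2X_+-1$.

Hops on adjacent bonds give the following real symmetric elements on sites $(x-1,x,x+1)$, and no others:

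| Move | Matrix element |
|---|---|
| $122\leftrightarrow221$ | $-1$ |
| $112\leftrightarrow211$ | $+1$ |
| $102\leftrightarrow021$ | $x-\tfrac12$ |
| $120\leftrightarrow201$ | $-(x+\tfrac12)$ |

The first two moves, when all three sites are interior, combine with $2\hat n$ to give $K_0$. The sign difference between them is the Jordan–Wigner sign.

We bound everything else by the row-sum inequality for a real symmetric matrix, $M\ge{\rm diag}\big(M_{ii}-\sum_{j\ne i}|M_{ij}|\big)$. In any configuration, at most four moves of the first two types involve a given outermost doublon. The two edges together therefore contribute at least $-8$ from these moves.

The last two moves occur only at the edges. If the site just outside the left edge holds a singlon, no such move is possible there, and the diagonal edge term is at least $-2|X_-|-1$. If that site is empty, the diagonal edge term vanishes and there are at most two such moves. Their elements are $X_--\tfrac32$ and $X_--\tfrac12$. In both cases the left edge contributes at least $-2|X_-|-2$. The right edge is treated in the same way. Hence

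$$i[H_2,A]\ge K_0-2\big(|X_-|+|X_+|\big)-12\ge K-2(N+L)-14. \tag{S2}$$

Adding Eqs. (S1) and (S2) gives Eq. (17).
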